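\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\mathbb T^2}}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathscr V}
\newcommand{\En}{\mathscr E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sg}{\mathrm{Sg}}

\title{Struwe solutions of the Stochastic Harmonic Map Flow\\ with non-differentiable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
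\maketitle

{\small\noindent\textit{Keywords---} Stochastic partial differential equations - Harmonic maps - Bubbling\\
\textit{Mathematics Subject Classification---} 60H15 (35R60), 58E20, 35K55}

\begin{abstract}
We construct unique global Struwe solutions of the two-dimensional stochastic harmonic map flow, assuming only that the additive stochastic heat equation driven by the same noise has bounded mean energy density. Earlier results required a covariance of finite trace in $H^1$. Our hypothesis covers that case, and also every spatially homogeneous noise of finite trace in $L^2$, although such a noise may inject energy at an infinite rate. Singular points are isolated, each of them absorbs an integer multiple of $4\pi$ of a renormalized energy, and uniqueness holds among solutions of finite dissipation whose energy jumps upwards by less than $4\pi$. For homogeneous isotropic noise the trace condition is necessary for finite energy. Without homogeneity it is not sufficient.
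\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivations}
The subject of this paper is the Stratonovich equation
\begin{equation}\label{SPDE}
\mathrm du=(\Delta u+|\nabla u|^2u)\dd t+u\times\circ\,\mathrm dW\quad\text{in }(0,\infty)\times\T,\qquad u(0)=u_0 .
\end{equation}
Here $u$ takes values in the unit sphere $\Sp\subset\R^3$, the datum $u_0$ has finite Dirichlet energy, and $W$ is an $\R^3$-valued Wiener process, correlated in space. Equation \eqref{SPDE} is an overdamped model for thermal fluctuations in a ferromagnet. We ask how rough $W$ may be for the flow to have a unique global solution with isolated singularities. The known results need one spatial derivative of $W$. We show that for homogeneous noise none is needed.

\paragraph{The deterministic flow}
For $W=0$, Struwe \cite{Struwe} constructed a global weak solution that is smooth away from finitely many points. Singularities can occur \cite{CDY}, and the energy lost at each of them is that of finitely many harmonic spheres \cite{Qing,DT,LW}, hence a multiple of $4\pi$. Freire \cite{Freire} proved that Struwe's solution is the only one with non-increasing energy. Some condition of this kind is needed, because bubbles can be inserted into the flow \cite{Topping}. Rupflin \cite{Rupflin} allowed small upward jumps of the energy, and all jumps below the energy of a bubble if the energy has locally finite variation.

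\paragraph{The flow with noise}
Martingale solutions were obtained in \cite{BGJ}. Hocquet \cite{Hocquet} extended Struwe's theorem to \eqref{SPDE} when the three components of $W$ are independent, have the same law, and have a covariance of finite trace in $H^1$. Each singular point of his solution absorbs at least a small universal amount of energy. He also gave a stochastic form of Freire's criterion. Goldys, Jiao and Melcher \cite{GJM} treated the Landau--Lifshitz--Gilbert equation with an arbitrary $H^4$-valued noise. They obtained the lower bound $4\pi$ for the concentrated energy, and uniqueness among solutions of finite dissipation with c\`adl\`ag energy. See also \cite{dBHP} for liquid crystals, \cite{Hocquet2} for blow-up, and \cite{LMR} for generalized solutions in dimension three.

In all these works $W$ takes values in $H^1$ at least. The reason is that the It\^o correction in the energy balance is the trace of the covariance of $\nabla W$, up to a constant in the isotropic case. For rougher noise the injection rate is infinite, and the energy inequality that counts the singularities is lost.

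\paragraph{Infinite injection of energy}
We recover such an inequality in two moves. First, we write $u=qvq^{-1}$, where the quaternion field $q$ solves a \emph{linear} stochastic heat equation. Rotating the noise away is the method of \cite{GJM}. There the rotation solves an ordinary stochastic equation at each point, and is as rough as $W$. Ours gains a derivative, in the spirit of \cite{DPD}. The new unknown $v$ solves the harmonic map flow with a forcing term of size $b|\nabla v|+b^2$, where $b$ is comparable to $1+|\nabla Z|$ and $Z$ solves the additive heat equation.

The field $b$ is unbounded, and $|\nabla v|^2$ may converge to a Dirac mass, so Gronwall's lemma does not yet apply. The second move is to prove that
\[
b^2=c+\partial_tw,\qquad\text{with $c$, $w$ and $\nabla w$ bounded.}
\]
Informally, the peaks of $b$ are too short-lived for a bubble to follow them. The energy with weight $e^{-8w}$ then obeys a linear differential inequality, which survives the singular times. This use of time oscillations is related to the averaging estimates of \cite{Davie,Le}.

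\subsection{Notation and settings}
Let $\T=\R^2/\mathbb Z^2$, and let $S(t)=e^{t\Delta}$, with kernel $p_t$. Spatial norms are written $|\cdot|_{L^p}$ and space-time norms $\|\cdot\|_{L^p}$. For a random variable, $\|\xi\|_m=(\E|\xi|^m)^{1/m}$. The index $i\in\{1,2\}$ is summed when repeated. For a sphere-valued map $v$ we set
\[
e(v)=\tfrac12|\nabla v|^2,\qquad \tau(v)=\Delta v+|\nabla v|^2v .
\]

We fix a filtered probability space satisfying the usual conditions, independent $(\F_t)$-Brownian motions $B_k$, and
\[
W=\sum_k g_kB_k,\qquad g_k:\T\to\R^3,\qquad |g|:=\Big(\sum_k|g_k|^2\Big)^{1/2}\in L^2 .
\]
The last condition says that the covariance has finite trace in $L^2$. The It\^o correction in \eqref{SPDE} is $Fu=\frac12\sum_kg_k\times(g_k\times u)$. Let $Z(t)=\int_0^tS(t-r)\dd W(r)$. Our hypothesis is
\begin{equation}\label{H}\tag{H}
G^2:=\sup_{t,x}\E|\nabla Z(t,x)|^2=\sup_{x\in\T}\int_0^\infty\sum_k|\nabla S(r)g_k(x)|^2\dd r<\infty .
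\end{equation}
It holds in the following two cases.
\begin{enumerate}[label=(\alph*)]
\item \emph{The law of $W$ is invariant under translations.} Then the integral in \eqref{H} does not depend on $x$, and its mean over $\T$ is at most $\frac12\sum_k|g_k|_{L^2}^2$. For instance, the spectrum $(2+|n|)^{-2}\log^{-2}(2+|n|)$, $n\in\mathbb Z^2$, is allowed, although $W(1)$ then lies in no $H^\epsilon$ with $\epsilon>0$.
\item \emph{$\sum_k|g_k|^2_{H^1}<\infty$.} Let $\gamma_j$ be the $H^1$ norm of the part of $g=(g_k)$ with frequencies $2^j\le|n|<2^{j+1}$. Then $|\nabla S(r)g|\le C\sum_j2^je^{-4^jr}\gamma_j$, so $G^2\le C\sum_{j,l}2^{-|j-l|}\gamma_j\gamma_l\le C\sum_j\gamma_j^2$.
\end{enumerate}

We identify $\R^3$ with the imaginary quaternions, so that $[y,z]=2y\times z$. A quaternion $q\neq0$ acts by the rotation $R_qy=qyq^{-1}$. For a deterministic time $s\ge0$, the \emph{gauge} $q^s$ is the solution on $[s,s+1]$ of the It\^o equation
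\begin{equation}\label{gauge}
\mathrm dq=\Delta q\dd t-\tfrac12(\mathrm dW)\,q,\qquad q(s)=1 .
\end{equation}
It is continuous in $(t,x)$ by Proposition \ref{pro:gauge}. We put
\[
\sigma^s=(s+1)\wedge\inf\{t\ge s:|q^s(t)-1|_{L^\infty}\ge\tfrac12\},\qquad Z^s(t)=Z(t)-S(t-s)Z(s).
\]

\subsection{Notion of solution and main results}
\begin{definition}
A \emph{solution} of \eqref{SPDE} is an adapted process $u$ with paths in $C([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$, such that $|u|=1$ a.e., $u(0)=u_0$, and
\[
\mathrm du=(\tau(u)+Fu)\dd t+u\times\mathrm dW
\]
against smooth test functions of $x$. It is a \emph{Struwe solution} if almost surely
\begin{equation}\label{class}
\text{for every $t$ there is $\delta>0$ such that }\nabla u\in L^4((t,t+\delta)\times\T).
\end{equation}
Solutions between a deterministic time $s$ and a stopping time $\sigma$ are defined likewise, \eqref{class} being required for $s\le t<\sigma$.
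\end{definition}

Hypothesis \eqref{H} does not make the paths of $Z$ bounded in $H^1$. We therefore describe singularities with the renormalized gradient and energy
\[
Du=\nabla u-u\times\nabla Z,\qquad \En(t)=\tfrac12|Du(t)|_{L^2}^2 .
\]

\begin{theorem}\label{thm:main}
Assume \eqref{H} and let $u_0\in H^1(\T;\Sp)$. Then \eqref{SPDE} has a unique Struwe solution $u$ on $[0,\infty)$. There are stopping times $0=\vartheta^0<\vartheta^1\le\vartheta^2\le\dots\le\infty$, strictly increasing as long as they are finite, such that almost surely $\vartheta^j\to\infty$ and the following holds.
\begin{enumerate}[label=(\roman*)]
\item $Du$ has a version that is weakly continuous from $[0,\infty)$ to $L^2$ and belongs to $C([\vartheta^j,\vartheta^{j+1});L^2)\cap L^4_{\rm loc}([\vartheta^j,\vartheta^{j+1});L^4)$ for each $j$.
\item If $j\ge1$ and $\vartheta^j<\infty$, there are a finite non-empty set $\Sg^j\subset\T$ and positive integers $n_x$ such that, in the sense of measures,
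\[
\tfrac12|Du(t)|^2\dd x\ \rightharpoonup\ \tfrac12|Du(\vartheta^j)|^2\dd x+4\pi\sum_{x\in\Sg^j}n_x\delta_x\qquad\text{as }t\nearrow\vartheta^j .
\]
\item $u$ is continuous on $(0,\infty)\times\T$ outside $\bigcup_{j\geq1}\{\vartheta^j\}\times\Sg^j$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Uniqueness criterion]\label{thm:unique}
Assume \eqref{H}, and let $u$ be a solution such that almost surely:
\begin{enumerate}[label=(\roman*)]
\item $Du$ has a version that is weakly continuous in $L^2$;
\item the dissipation is finite, that is, $\partial_t(R_{q^s}^{-1}u)\in L^2((s,\sigma^s)\times\T)$ for all rational $s\ge0$;
\item $\limsup_{t'\searrow t}\En(t')<\En(t)+4\pi$ for every $t\ge0$.
\end{enumerate}
Then $u$ is the Struwe solution. Conversely, the Struwe solution has these properties.
\end{theorem}

\begin{remark}\label{rem:H1}
Suppose that $\sum_k|g_k|_{H^1}^2<\infty$. Then $Du$ may be replaced by $\nabla u$ in both theorems, $u$ belongs to $L^2_{\rm loc}([\vartheta^j,\vartheta^{j+1});H^2)$, and finite dissipation means that $\tau(u)\in L^2_{\rm loc}([0,\infty);L^2)$. This is checked at the end of Section \ref{sec:main}. The solution of \cite{Hocquet} satisfies \eqref{class}, so it coincides with ours. In that setting we remove the isotropy assumption and identify the lost energy exactly.
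\end{remark}

The best statement one could hope for is Theorem \ref{thm:main} for every noise of finite trace in $L^2$. By case (a) above it is true for homogeneous noise. Our last result shows that for homogeneous isotropic noise this is the whole range of finite energy, and that the statement is false without homogeneity.

\begin{theorem}[Sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $(\lambda_n)_{n\in\mathbb Z^2}$ be bounded, even and non-negative, with $\sum\lambda_n=\infty$. Let $W_\epsilon$ have three independent components with spatial covariance $\sum_n\lambda_ne^{-\epsilon|n|^2}\cos(2\pi n\cdot(x-y))$, and let $u_\epsilon$ be any solutions driven by $W_\epsilon$. Then for every $T>0$, $\int_0^T|\nabla u_\epsilon|_{L^2}^2\dd t\to\infty$ in probability as $\epsilon\to0$.
\item There is a noise with $|g|\in L^2$ for which any solution is almost surely discontinuous at every point of $(0,\infty)\times\{0\}$.
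\end{enumerate}
\end{theorem}

\begin{remark}
We do not claim that \eqref{H} is necessary for inhomogeneous noise. In particular, we leave open the case of a general covariance of finite trace in $H^s$, $0<s<1$. Our energy bounds are pathwise, and we prove no moment estimates. Unlike \cite{GJM}, we do not treat the gyromagnetic term. The question raised in \cite{Hocquet}, whether non-degenerate noise prevents singularities, also remains open.
\end{remark}

\paragraph{Outline of the paper}
Section \ref{sec:preliminaries} collects the analytic tools, constructs the gauge and solves the transformed equation locally. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, whose central results are Propositions \ref{pro:average} and \ref{pro:global}. Sections \ref{sec:unique} and \ref{sec:sharp} contain the proofs of Theorems \ref{thm:unique} and \ref{thm:sharp}.

\section{Preliminaries}\label{sec:preliminaries}
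\subsection{Interpolation inequalities and almost harmonic maps}
The next two lemmas are classical; compare \cite{Struwe}.

\begin{lemma}\label{lem:gronwall}
Let $d\in C([t_0,t_1];L^2)\cap L^2(t_0,t_1;H^1)$ and $0\le V\in L^4((t_0,t_1)\times\T)$. If
\[
\tfrac12|d(t)|_{L^2}^2+\int_{t_0}^t|\nabla d|_{L^2}^2\dd r\le\int_{t_0}^t\!\int_\T\big(V|d||\nabla d|+V^2|d|^2\big)
\]
for all $t\in[t_0,t_1]$, then $d=0$.
\end{lemma}
\begin{proof}
By Ladyzhenskaya's inequality $|d|_{L^4}^2\le C|d|_{L^2}|d|_{H^1}$, the inner integral on the right is at most $|\nabla d|_{L^2}^2+C(1+|V|_{L^4}^4)|d|_{L^2}^2$. Apply Gronwall's lemma.
\end{proof}

\begin{lemma}\label{lem:small}
There are $\epsilon_0,C>0$ such that, if $v\in H^2(B_{2r};\Sp)$ and $\int_{B_{2r}}e(v)\le\epsilon_0$, then
\[
\int_{B_r}\big(|\nabla^2v|^2+|\nabla v|^4\big)\le C\int_{B_{2r}}\big(|\tau(v)|^2+r^{-2}e(v)\big).
\]
\end{lemma}
\begin{proof}
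Let $\chi$ be a cut-off function for $B_r\subset B_{2r}$ and let $A=r^{-2}\int_{B_{2r}}e(v)$. The embedding $W^{1,1}\subset L^2$, applied to $\chi|\nabla v|^2$, gives $\int\chi^2|\nabla v|^4\le C\epsilon_0(\int\chi^2|\nabla^2v|^2+A)$. Integration by parts gives $\int\chi^2|\nabla^2v|^2\le2\int\chi^2|\Delta v|^2+CA$. Since $|\Delta v|^2=|\tau(v)|^2+|\nabla v|^4$, the claim follows for small $\epsilon_0$.
\end{proof}

We use two results from the literature. The first is the energy identity, combined with the fact that a harmonic map $\Sp\to\Sp$ has energy $4\pi|\deg|$.

\begin{theorem}[\cite{Qing,DT,LW}]\label{thm:identity}
Let $B$ be an open disc and let $v_n\in H^2(B;\Sp)$, with $\int_B(e(v_n)+|\tau(v_n)|^2)$ bounded. Along a subsequence, $e(v_n)\dd x$ converges on $C_c(B)$ to the sum of an absolutely continuous measure and finitely many atoms, whose masses are integer multiples of $4\pi$.
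\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{thm:ST}
If $v\in H^1(\T;\Sp)$ and $\tau(v)\in L^p$ with $1<p<2$, then $v\in W^{2,p}$.
\end{theorem}

\subsection{Parabolic estimates for deterministic PDEs}
On an interval $[t_0,t_0+\delta]$ with $\delta\le1$, let $\V h(t)=\int_{t_0}^tS(t-r)h(r)\dd r$. By maximal regularity and the parabolic Sobolev embeddings \cite{LSU}, $\V$ maps $L^2$ into $C(H^1)\cap L^2(H^2)\cap H^1(L^2)$ and maps $L^3$ into continuous functions. Moreover, uniformly in $\delta$,
\begin{equation}\label{parab}
\|\nabla\V h\|_{L^4}\le C\|h\|_{L^2},\qquad\|\nabla\V h\|_{L^{12}}\le C\|h\|_{L^3}.
\end{equation}
We also recall that for $t\le1$,
\begin{equation}\label{smoothing}
t^{1/2}|S(t)h|_{L^\infty}+t^{1/4}|S(t)h|_{L^4}+t^{3/4}|\nabla S(t)h|_{L^4}\le C|h|_{L^2}.
\end{equation}

\subsection{Parabolic estimates: stochastic case}
\begin{lemma}[Chain rule]\label{lem:chain}
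Let $U$ be a bounded adapted $\R^N$-valued field on a bounded stochastic interval, with paths in $C(L^2)\cap L^2(H^1)$. Suppose that $\mathrm dU=(\Delta U+\varphi)\dd t+\sum_kh_k\dd B_k$ in distributions, where $\varphi$ and $\sum_k|h_k|^2$ are almost surely integrable in $(t,x)$. Then for every smooth function $\Phi$, in distributions,
\[
\mathrm d\Phi(U)=\Big(\Delta\Phi(U)-\Phi''(\partial_iU,\partial_iU)+\Phi'\varphi+\tfrac12\sum_k\Phi''(h_k,h_k)\Big)\mathrm dt+\sum_k\Phi'h_k\dd B_k ,
\]
where $\Phi'$ and $\Phi''$ are evaluated at $U$.
\end{lemma}
\begin{proof}
After mollification in $x$, this is It\^o's formula at each point. As the mollification is removed, $\nabla U$ and $h$ converge in $L^2$ and $\varphi$ converges in $L^1$, while $\Phi'$ and $\Phi''$ converge boundedly and in measure. Hence every term converges in probability.
\end{proof}

From now until the end of Section \ref{sec:unique} we assume \eqref{H}. Since $\nabla Z^s(t,x)$ is Gaussian with variance at most $G^2$,
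\begin{equation}\label{Zm}
\nabla Z^s\in L^m(\Omega\times(s,T)\times\T)\qquad\text{for all }m,T<\infty .
\end{equation}

\begin{lemma}
For $\epsilon>0$, $\alpha\ge0$ and every integer $n\ge0$, there is $C$ such that
\begin{equation}\label{kernel}
\int_\T|\nabla^np_r(x-y)|\,|x-y|^\alpha|g(y)|\dd y\le Cr^{(\alpha-n)/2-\epsilon},\qquad x\in\T,\ 0<r\le2 .
\end{equation}
\end{lemma}
\begin{proof}
We have $p_{r-\rho}\le2p_r$ for $\rho\le r/2$. Thus $|\nabla S(r)g|^2\le2S(r)|\nabla S(\rho)g|^2$ by Jensen's inequality, and averaging over $\rho$ gives $|\nabla S(r)g|^2\le4G^2/r$. It follows that $|\partial_rS(r)g|\le C/r$, and so $|S(r)g|\le C(1+|\log r|)$. Splitting the following integral at $r/2$, we also get
\[
S(r)|g|^2-|S(r)g|^2=2\int_0^rS(r-\rho)|\nabla S(\rho)g|^2\dd\rho\le CG^2 .
\]
Hence $S(r)|g|\le C(1+|\log r|)$. Finally, $|\nabla^np_r(x)||x|^\alpha\le Cr^{(\alpha-n)/2}p_{2r}(x)$.
\end{proof}

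The next result says that all the roughness of $\nabla q^s$ is carried by a Gaussian field. Local expansions of this kind are familiar for the stochastic heat equation; see for instance \cite{HP}.

\begin{proposition}\label{pro:gauge}
Equation \eqref{gauge} has a unique mild solution with bounded moments. It has a continuous version $q^s$, and
\begin{equation}\label{sigma}
\PP(\sigma^s\le s+h)\le Ch^3\qquad(0<h<1),
\end{equation}
with $C$ independent of $s$. There is a continuous adapted field $X^s$ on $[s,s+1]\times\T$ such that for each $t$, almost surely, $q^s(t)\in H^1$ and
\begin{equation}\label{expansion}
\nabla q^s(t)=-\tfrac12\nabla Z^s(t)\,q^s(t)+X^s(t).
\end{equation}
\end{proposition}
\begin{proof}
We may take $s=0$. Fix $\epsilon=1/16$, and let $m\ge2$ be arbitrary. For a deterministic kernel $K$ and a progressive field $\phi$, the inequalities of Burkholder and Minkowski give
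\begin{equation}\label{BDG}
\Big\|\sum_k\int\!\!\int K(r,y)g_k(y)\phi(r,y)\dd y\dd B_k(r)\Big\|_m^2\le C\int\Big(\int|K(r,y)||g(y)|\,\|\phi(r,y)\|_m\dd y\Big)^2\mathrm dr .
\end{equation}
By \eqref{kernel} and \eqref{BDG}, Picard iteration gives a unique mild solution with $\sup_{t,x}\|q(t,x)\|_m<\infty$. By the stochastic Fubini theorem it solves \eqref{gauge} in distributions.

For $j\ge1$ let $r_j=2^{-j}$ and
\[
Q_j[\phi](t)=\int_{(t-2r_j)^+}^{(t-r_j)^+}S(t-r)\big(\mathrm dW(r)\,\phi(r)\big).
\]
Then $q=1-\frac12\sum_jQ_j[q]$ and $Z=\sum_jQ_j[1]$ on $[0,1]$. For $z=(t,x)$ and $z'=(t',x')$ put $\varrho=|t-t'|^{1/2}+|x-x'|$. For $\phi\in\{1,q\}$ and $n\in\{0,1\}$, \eqref{kernel} and \eqref{BDG} yield
\begin{equation}\label{Qj}
\begin{aligned}
\|\nabla^nQ_j[\phi](z)\|_m&\le Cr_j^{(1-n)/2-\epsilon},\\
\|\nabla^nQ_j[\phi](z)-\nabla^nQ_j[\phi](z')\|_m&\le Cr_j^{(1-n)/2-\epsilon}\min(1,\varrho r_j^{-1/2}).
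\end{aligned}
\end{equation}
Indeed, for $\varrho^2\le r_j/2$, the change of kernel contributes the factor $|x-x'|r_j^{-1/2}+|t-t'|r_j^{-1}$, and the change of time interval contributes $(|t-t'|/r_j)^{1/2}$.

We bound the minimum in \eqref{Qj} by $\varrho^{1/2}r_j^{-1/4}$ and sum over $j$, with $n=0$. This gives $\|q(z)-q(z')\|_m\le C\varrho^{1/2}$. By Kolmogorov's criterion, the H\"older norm of $q$ of order $1/4$ for the distance $\varrho$ has moments of all orders. Markov's inequality gives \eqref{sigma}.

Next let $X_j=-\frac12(\nabla Q_j[q]-\nabla Q_j[1]\,q)$. Fix $z=(t,x)$ and put $\bar q=q((t-2r_j)^+,x)$. This random variable can be moved inside the stochastic integral, so
\[
-2X_j(z)=\nabla Q_j[q-\bar q](z)+\nabla Q_j[1](z)\,(\bar q-q(z)).
\]
On the time interval of integration, $\|q(r,y)-\bar q\|_m\le C(r_j^{1/4}+|x-y|^{1/2})$. Hence \eqref{kernel}, \eqref{BDG} and \eqref{Qj} give $\|X_j(z)\|_m\le Cr_j^{1/4-\epsilon}$. On the other hand, \eqref{Qj} gives $\|X_j(z)-X_j(z')\|_m\le Cr_j^{-1/4-\epsilon}\varrho^{1/2}$. Interpolating,
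\[
\|X_j(z)-X_j(z')\|_m\le Cr_j^{1/8-\epsilon}\varrho^{1/8}.
\]
Thus $X=\sum_jX_j$ has a continuous version. For fixed $t$, the series $\sum_j\nabla Q_j[1](t)$ converges to $\nabla Z(t)$ in $L^m(\Omega\times\T)$, by \eqref{H} and dominated convergence. Summing the definition of $X_j$ over $j$ proves \eqref{expansion}.
\end{proof}

\subsection{Local solvability}
Let $a_1,a_2$ be $\R^3$-valued and $\ell_1,\ell_2$ real-valued functions on $(s,s+1)\times\T$. We consider the deterministic equation
\begin{equation}\label{PDE}
\begin{gathered}
\partial_tv=\tau(v)+f(v),\qquad f(v)=-v\times(v\times\Lambda(v)),\\
\Lambda(v)=2a_i\times\partial_iv+a_i\times(a_i\times v)-2\ell_i\,a_i\times v .
\end{gathered}
\end{equation}
If $|v|=1$, then $f(v)$ is the tangential part of $\Lambda(v)$, and for any $b\ge|a|+|\ell|$,
\begin{equation}\label{fbound}
|f(v)|\le2b|\nabla v|+b^2 .
\end{equation}
A solution is \emph{regular} on a compact interval if $|v|=1$ and $v\in C(H^1)\cap L^2(H^2)\cap H^1(L^2)$ there. It is \emph{piecewise regular} if it is continuous in $L^2$ and there is a finite subdivision $(t_j)$ of the interval such that $v$ is regular on all compact subintervals of each $[t_j,t_{j+1})$.

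\begin{proposition}\label{pro:local}
If $a,\ell\in L^4$, piecewise regular solutions of \eqref{PDE} are determined by their initial datum. If $a,\ell\in L^{16}$, then for every $t_0\in[s,s+1)$ and $v_0\in H^1(\T;\Sp)$ there is a regular solution on some interval $[t_0,t_0+\delta]$ with $v(t_0)=v_0$.
\end{proposition}
\begin{proof}
The difference $d$ of two regular solutions $v,\tilde v$ satisfies $|(\partial_t-\Delta)d|\le V|\nabla d|+V^2|d|$, with $V=C(|\nabla v|+|\nabla\tilde v|+|a|+|\ell|)\in L^4$. Uniqueness follows from Lemma \ref{lem:gronwall} and continuity in $L^2$.

For existence we use Kato's method \cite{Kato}. Take $t_0=0$, and on $(0,\delta)$ set
\[
N(v)=\sup_tt^{1/4}|\nabla v(t)|_{L^4}+\|\nabla v\|_{L^4},\qquad \|v\|_*=\|v\|_{L^\infty}+N(v).
\]
By \eqref{parab}, \eqref{smoothing} and H\"older's inequality,
\[
\|\V h\|_*\le C\Big(\sup_tt^{1/2}|h(t)|_{L^2}+\|h\|_{L^2}\Big),\qquad
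\|\V h\|_*\le C\delta^{1/8}\big\|t^{1/4}|h(t)|_{L^2}\big\|_{L^8(0,\delta)} .
\]
We have $N(S(\cdot)v_0)\le C|v_0|_{H^1}$, so by density of smooth functions $N(S(\cdot)v_0)\to0$ as $\delta\to0$. Given $\rho\le1$, take $\delta$ so that $N(S(\cdot)v_0)\le\rho$, and consider the ball $\|v-S(\cdot)v_0\|_*\le\rho$.

On this ball, the first estimate shows that $v\mapsto\V(|\nabla v|^2v)$ is bounded by $C\rho^2$ and has Lipschitz constant $C\rho$. Put $\beta=1+|a|_{L^4}^2+|\ell|_{L^4}^2\in L^8(0,\delta)$. The second estimate shows that $v\mapsto\V f(v)$ has bound and Lipschitz constant $C\delta^{1/8}\|\beta\|_{L^8}$. For small $\rho$ and then small $\delta$, the mild form of \eqref{PDE} thus has a fixed point $v$. Its right-hand side is in $L^2$, so $v$ has the required regularity. Finally, $v\cdot f(v)=0$, so $d=|v|^2-1$ solves $(\partial_t-\Delta)d=2|\nabla v|^2d$. It vanishes by Lemma \ref{lem:gronwall}.
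\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{Step 1: change of gauge}
Fix $s\ge0$ and write $q=q^s$. On $[s,\sigma^s]$ define real $\ell_i$ and imaginary $a_i$ by
\begin{equation}\label{coeff}
q^{-1}\partial_iq=\ell_i+\tfrac12a_i ,
\end{equation}
and set $a=0$, $\ell=0$ on $(\sigma^s,s+1]$. By \eqref{expansion}, there is a finite random constant $K$ such that
\begin{equation}\label{major}
|a|+|\ell|\le b,\qquad b^2:=K(1+|\nabla Z^s|^2).
\end{equation}

\begin{lemma}\label{lem:transform}
Let $u=R_qv$ on $[s,\sigma^s]$, where $v$ is adapted and sphere-valued, with paths in $C(L^2)\cap L^2(H^1)$. Then $u$ solves \eqref{SPDE} on this interval if and only if $v$ solves \eqref{PDE} in distributions. Moreover, for almost every $t$,
\begin{equation}\label{Du}
Du=R_q\nabla v+\Gamma\times u,\qquad \Gamma:=2\operatorname{Im}(X^sq^{-1})+\nabla S(t-s)Z(s),
\end{equation}
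and $\Gamma\times u\in C([s,\sigma^s];L^2)$.
\end{lemma}
\begin{proof}
Let $\Phi(q,v)=qvq^{-1}$, modified for $|q|<1/4$ so as to be smooth. Let $\alpha=\ell+a/2$ be any quaternion. Up to terms of order $\epsilon^3$,
\[
(1+\epsilon\alpha)(v+\epsilon\dot v)(1+\epsilon\alpha)^{-1}=v+\epsilon(\dot v+[\alpha,v])+\epsilon^2([\alpha,\dot v]-[\alpha,v]\alpha).
\]
In the direction $\zeta=(q\alpha,\dot v)$ we therefore have
\begin{equation}\label{derivatives}
\Phi'\zeta=R_q(\dot v+a\times v),\qquad\Phi''(\zeta,\zeta)=R_q\big(2a\times\dot v+a\times(a\times v)-2\ell\,a\times v\big).
\end{equation}
For the noise direction $h_k=(-\frac12g_kq,0)$ we have $\ell=0$ and $R_qa=-g_k$. Hence $\Phi'h_k=u\times g_k$ and $\frac12\sum_k\Phi''(h_k,h_k)=Fu$. If $\partial_tv=\Delta v+\varphi$ with $\varphi\in L^1$, Lemma \ref{lem:chain} gives
\[
\mathrm du=\big(\Delta u+Fu+R_q(\varphi-\Lambda(v))\big)\dd t+u\times\mathrm dW .
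\]
So $u$ is a solution if and only if $\varphi=\Lambda(v)+|\nabla u|^2v$. Now $\partial_iu=R_q(\partial_iv+a_i\times v)$, and expanding the square gives $|\nabla u|^2+v\cdot\Lambda(v)=|\nabla v|^2$. The condition thus reads $\varphi=|\nabla v|^2v+f(v)$, which is \eqref{PDE}.

If $u$ is given as a solution, we first apply Lemma \ref{lem:chain} to $v=q^{-1}uq$. The martingale part vanishes, by the formula for $\Phi'h_k$. Hence $\partial_tv-\Delta v\in L^1$, and the preceding computation applies.

Finally, \eqref{expansion} gives $R_qa_i=2\operatorname{Im}(\partial_iq\,q^{-1})=-\partial_iZ^s+2\operatorname{Im}(X^s_iq^{-1})$, which implies \eqref{Du}. Since $Z(s)\in H^1$ almost surely, $\Gamma$ is continuous in $L^2$. So is $\Gamma\times u$, because $u$ is bounded and continuous in $L^2$.
\end{proof}

\subsection{Step 2: averaging in time}
\begin{proposition}\label{pro:average}
For each $s\ge0$, almost surely, there exist $c\in L^\infty((s,s+1)\times\T)$ and $w\in C([s,s+1];C^1(\T))$ such that $|\nabla Z^s|^2=c+\partial_tw$.
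\end{proposition}
\begin{proof}
Take $s=0$. We split $|\nabla Z|^2$ according to the age of the noise. For $0<r\le1$ let
\[
Y_r(t)=\int_0^{(t-r)^+}\nabla S(t-\rho)\dd W(\rho),\qquad\xi_r=|Y_r|^2-\E|Y_r|^2 .
\]
These fields are smooth in $x$. With $r_j=2^{-j}$, $j\ge1$, put $\eta_j=\xi_{r_j}-\xi_{2r_j}$. Since $\xi_1=0$ on $[0,1]$, dominated convergence gives
\begin{equation}\label{sum}
|\nabla Z|^2=\E|\nabla Z|^2+\sum_{j\ge1}\eta_j\qquad\text{in }L^2(\Omega\times(0,1)\times\T).
\end{equation}

We need two properties of $\eta_j$. First, $Y_r(t)$ is the image under $S(r/2)$ of a Gaussian field with pointwise variance at most $G^2$. Therefore
\begin{equation}\label{eta}
\|\nabla^n\eta_j(t,x)\|_m\le C_mr_j^{-n/2},\qquad n=0,1,2 .
\end{equation}
Second, for $t\geq 2r_j$ the difference $Y_{r_j}(t)-Y_{2r_j}(t)$ is centred and independent of $\F_{t-2r_j}$, while $Y_{2r_j}(t)$ is $\F_{t-2r_j}$-measurable. Hence $\E[\eta_j(t,x)\mid\F_{t-2r_j}]=0$, and the same holds for $\nabla\eta_j$. Consequently
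\begin{equation}\label{orth}
\E\big[\nabla^n\eta_j(t,x)\cdot\nabla^n\eta_j(t',x)\big]=0\qquad\text{if }|t-t'|\ge2r_j,\quad n=0,1.
\end{equation}

We now average over a time that is much longer than $r_j$ and much shorter than $r_j^{1/2}$. Divide $[0,1]$ into $N_j=\lceil r_j^{-3/4}\rceil$ intervals $I$ of equal length, and define
\[
c_j(t)=\frac1{|I|}\int_I\eta_j(\rho)\dd\rho\quad(t\in I),\qquad w_j(t)=\int_0^t(\eta_j-c_j)\dd\rho .
\]
By \eqref{eta} and \eqref{orth}, $\|\nabla^nc_j(t,x)\|_2^2\le CN_jr_j^{1-n}$ for $n=0,1$. These random variables lie in the second Wiener chaos, where all $L^m$ norms are equivalent \cite[Chapter 5]{Janson}. Thus
\begin{equation}\label{cj}
\|\nabla^nc_j(t,x)\|_m\le C_mr_j^{1/8-n/2},\qquad n=0,1.
\end{equation}
For $m>2$, the Sobolev inequality on squares of side comparable to $r_j^{1/2}$ reads
\begin{equation}\label{sob}
|\phi|_{L^\infty}^m\le Cr_j^{-1}\int_\T\big(|\phi|^m+r_j^{m/2}|\nabla\phi|^m\big).
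\end{equation}
We apply it on each of the $N_j\le2r_j^{-1}$ intervals and use \eqref{cj}:
\[
\E\|c_j\|_{L^\infty}^m\le Cr_j^{m/8-2}.
\]
The function $w_j$ vanishes at the endpoints of each $I$, so $\sup_t|w_j(t)|_{C^1}\le2\max_I\int_I|\eta_j|_{C^1}\dd\rho$. By \eqref{eta} and \eqref{sob}, $\E|\eta_j(t)|_{C^1}^m\le Cr_j^{-1-m/2}$. Hence
\[
\E\sup_t|w_j(t)|_{C^1}^m\le CN_j^{1-m}r_j^{-1-m/2}\le Cr_j^{m/4-2}.
\]
Taking $m=32$, we see that almost surely $\sum c_j$ converges in $L^\infty$ and $\sum w_j$ converges in $C([0,1];C^1)$. By \eqref{sum} and \eqref{H}, we may take $c=\E|\nabla Z|^2+\sum c_j$ and $w=\sum w_j$.
\end{proof}

\subsection{Step 3: a priori estimates and singular times}
This step is deterministic. After the weighted estimate \eqref{energy}, it follows the scheme of \cite{Struwe,Qing}.

\begin{proposition}\label{pro:global}
Suppose that $|a|+|\ell|\le b$ on $(s,s+1)\times\T$, where $b\in L^m$ for all $m<\infty$ and
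\[
b^2=c+\partial_tw,\qquad c\in L^\infty,\quad w\in C([s,s+1];C^1).
\]
For every datum in $H^1(\T;\Sp)$, equation \eqref{PDE} has a piecewise regular solution $v$ on $[s,s+1]$. It is weakly continuous in $H^1$, and $\partial_tv\in L^2$. At each of the finitely many times $t_*$ at which $v$ is not strongly continuous in $H^1$,
\begin{equation}\label{quant}
e(v(t))\dd x\rightharpoonup e(v(t_*))\dd x+4\pi\sum_{x\in\Sg}n_x\delta_x\qquad\text{as }t\nearrow t_*,
\end{equation}
with a finite non-empty set $\Sg$ and positive integers $n_x$. Outside the points $(t_*,x)$, $x\in\Sg$, the map $v$ is continuous on $(s,s+1)\times\T$ and $\nabla v$ is locally in $L^4$.
\end{proposition}

\begin{proof}
\emph{The weighted energy.} Let $v$ be regular, and let $\omega$ be continuous with $\nabla\omega\in L^\infty$ and $\partial_t\omega\in L^2$. Since $v\cdot\partial_tv=0$,
\begin{equation}\label{local}
\frac{\mathrm d}{\mathrm dt}\int\omega\,e(v)=\int\partial_t\omega\,e(v)-\int\omega\,\tau(v)\cdot\partial_tv-\int\partial_i\omega\,\partial_iv\cdot\partial_tv .
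\end{equation}
This is justified by mollification, because $e(v)$, $\Delta v$ and $\partial_tv$ are square integrable in $(t,x)$. We choose $\omega=e^{-8w}$, so that $\partial_t\omega=8\omega(c-b^2)$. By \eqref{PDE} and \eqref{fbound},
\[
-\tau(v)\cdot\partial_tv+\tfrac12|\tau(v)|^2+\tfrac12|\partial_tv|^2=\tfrac12|f(v)|^2\le8b^2e(v)+b^4 .
\]
Also $|\nabla\omega||\nabla v||\partial_tv|\le\omega(\frac14|\partial_tv|^2+128|\nabla w|^2e(v))$. The two terms containing $b^2e(v)$ cancel. Therefore $H(t)=\int\omega\,e(v)$ satisfies
\begin{equation}\label{energy}
H'+\int\omega\big(\tfrac12|\tau(v)|^2+\tfrac14|\partial_tv|^2\big)\le LH+\int\omega b^4,\qquad L=8\|c\|_{L^\infty}+128\|\nabla w\|_{L^\infty}^2 .
\end{equation}
The weight $\omega$ is bounded above and below by positive constants.

\emph{The limiting measure.} Suppose that $v$ is regular on all compact subintervals of $[t_0,t_*)$. By \eqref{energy}, its energy is bounded, and $\tau(v),\partial_tv\in L^2((t_0,t_*)\times\T)$. So $v(t)$ converges to some $v(t_*)\in H^1(\T;\Sp)$, strongly in $L^2$ and weakly in $H^1$. We apply \eqref{local} with a time-independent weight $\phi\in C^1(\T)$. It shows that $e(v(t))\dd x$ converges to a measure $\mu$, and that
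\begin{equation}\label{rate}
\Big|\int\phi\dd\mu-\int\phi\,e(v(t))\Big|\le\big(|\phi|_{L^\infty}+(t_*-t)^{1/2}|\nabla\phi|_{L^\infty}\big)\,o(1)
\end{equation}
as $t\nearrow t_*$, where $o(1)$ does not depend on $\phi$.

\emph{Quantization.} Since $|\tau(v)|_{L^2}^2$ is integrable in time, there are $t_n\nearrow t_*$ such that $v(t_n)\in H^2$ and $\rho_n|\tau(v(t_n))|_{L^2}\to0$, where $\rho_n=(t_*-t_n)^{1/2}$. Fix $x$, and let $v_n(y)=v(t_n,x+\rho_ny)$ on the unit disc $B$. These maps have bounded energy, and $\tau(v_n)\to0$ in $L^2(B)$. For $\phi\in C_c^1(B)$, estimate \eqref{rate} gives
\[
\int_B\phi\,e(v_n)=\int\phi\Big(\frac{\cdot-x}{\rho_n}\Big)\dd\mu+o(1)\longrightarrow\mu(\{x\})\,\phi(0).
\]
By Theorem \ref{thm:identity}, $\mu(\{x\})$ is an integer multiple of $4\pi$. In particular the set $\Sg$ of atoms of $\mu$ is finite.

If $x\notin\Sg$, there is $r>0$ such that $\int_{B_{2r}(x)}e(v(t))\le\epsilon_0$ for $t$ near $t_*$. By Lemma \ref{lem:small}, $\nabla^2v\in L^2$ and $\nabla v\in L^4$ on $(t_0,t_*)\times B_r(x)$. Together with $\partial_tv\in L^2$, this gives $v(t)\to v(t_*)$ in $H^1(B_{r/2}(x))$. This proves \eqref{quant}. It also shows that $v$ is regular on $[t_0,t_*]$ if $\Sg$ is empty.

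\emph{Continuation.} By Proposition \ref{pro:local}, a maximal regular solution can therefore stop before $s+1$ only at a time with $\Sg\neq\emptyset$. We restart it there from $v(t_*)$. Between restarts, the function
\[
t\mapsto e^{-L(t-s)}H(t)-\int_s^t\!\!\int\omega b^4
\]
is non-increasing, by \eqref{energy}. At each restart it drops by at least $4\pi e^{-L}\min\omega$, by \eqref{quant}. It is bounded below, so there are finitely many restarts, and the solution reaches the time $s+1$.

\emph{Continuity.} A non-singular interior point has a neighbourhood $Q$ on which $\|\nabla v\|_{L^4(Q)}$ is as small as we wish. Let $\chi\in C_c^\infty(Q)$ and $V=\chi v$. Since $v\cdot\partial_iv=0$,
\[
(\partial_t-\Delta)V=\mathbf 1_Q(\partial_iv\cdot\partial_iV)v+h,\qquad h=\chi f(v)-2\partial_i\chi\,\partial_iv+(\partial_t\chi-\Delta\chi)v\in L^3 .
\]
By \eqref{parab}, the operator $Y\mapsto\nabla\V(\mathbf 1_Q(\partial_iv\cdot Y_i)v)$ is a contraction both on $L^4$ and on $L^{12}$, and $\nabla\V h\in L^{12}$. Summing the Neumann series gives $\nabla V\in L^{12}$. Then $(\partial_t-\Delta)V\in L^3$, so $V$ is continuous.
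\end{proof}

\subsection{Step 4: uniqueness and the end of the proof}
\paragraph{Uniqueness}
Let $u,\tilde u$ be Struwe solutions on a common interval with the same initial value, and let $d=u-\tilde u$. As in \cite{Hocquet}, we compute $\frac12|d|^2$, here by Lemma \ref{lem:chain}. The martingale part vanishes, and the It\^o term $\frac12\sum_k|d\times g_k|^2$ cancels $d\cdot Fd$. Since $d\cdot u=-d\cdot\tilde u=\frac12|d|^2$, we obtain the pathwise identity
\[
\frac12\frac{\mathrm d}{\mathrm dt}|d|_{L^2}^2+|\nabla d|_{L^2}^2=\frac12\int\big(|\nabla u|^2+|\nabla\tilde u|^2\big)|d|^2 .
\]
By \eqref{class} and Lemma \ref{lem:gronwall}, if $d$ vanishes at some time, then it vanishes for a short time afterwards. Since $d$ is continuous in $L^2$, it vanishes identically.

\paragraph{Existence in one gauge}
Fix $s$ and an $\F_s$-measurable datum in $H^1(\T;\Sp)$. By \eqref{Zm}, \eqref{major} and Proposition \ref{pro:average}, the coefficients \eqref{coeff} almost surely satisfy the hypotheses of Proposition \ref{pro:global}. Let $v$ be the resulting solution.

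This process is adapted. Indeed, fix $t$ and consider the triples $(v_0,(a,\ell),v)\in H^1\times L^4\times C(L^2)$ for which $v$ is a piecewise regular solution on $[s,t]$. They form an analytic set, since it is obtained from Borel sets by projecting out the subdivision. By Proposition \ref{pro:local} this set is the graph of a map, which is therefore universally measurable \cite{Kechris}. As $\F_t$ contains the null sets, $v(t)$ is $\F_t$-measurable.

By Lemma \ref{lem:transform}, $u=R_{q^s}v$ is a solution on $[s,\sigma^s]$. It satisfies \eqref{class}, because $|\nabla u|\le|\nabla v|+b$. Moreover, for each deterministic $t\ge s$, Proposition \ref{pro:gauge} shows that $u(t)\in H^1$ almost surely on $\{t\le\sigma^s\}$.

\paragraph{Global existence}
We change the gauge at deterministic times only, so that the last observation applies. For $n\ge3$, perform the above construction successively on the intervals $[k/n,(k+1)/n]$, $k\ge0$. This gives a Struwe solution up to the stopping time
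\[
\kappa_n=\inf\{\sigma^{k/n}:k\ge0,\ \sigma^{k/n}\le(k+1)/n\}.
\]
By \eqref{sigma} and the Borel--Cantelli lemma, almost surely, for every $T$ and all large $n$,
\begin{equation}\label{cover}
\sigma^{k/n}>(k+2)/n\qquad\text{for all }k\le nT .
\end{equation}
Thus $\kappa_n\to\infty$. By uniqueness, these solutions define a single Struwe solution $u$ on $[0,\infty)$.

\paragraph{Conclusion}
A rational time $s$ is a grid point for infinitely many $n$, so $u(s)\in H^1$ almost surely. By uniqueness, $u=R_{q^s}v$ on $[s,\sigma^s]$, with $v$ given by Proposition \ref{pro:global}. By \eqref{cover}, every compact interval $[0,T]$ is covered by $[0,\sigma^0)$ and finitely many of the open intervals $(s,\sigma^s)$ with $s$ rational.

The right-hand side of \eqref{Du} is weakly continuous in $L^2$. It therefore defines the same adapted version of $Du$ on overlapping intervals. In the identity
\[
\tfrac12|Du|^2=e(v)+R_q\nabla v\cdot(\Gamma\times u)+\tfrac12|\Gamma\times u|^2,
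\]
the last two terms are weakly continuous in time as measures. Hence (i), (ii) and (iii) follow from Proposition \ref{pro:global}, \eqref{Zm} and the continuity of $q^s$, if we define the $\vartheta^j$ as the successive jump times of $\En$. The process $\En$ is adapted and c\`adl\`ag, and its jumps have size at least $4\pi$, so these are stopping times. This proves Theorem \ref{thm:main}.\qed

\begin{proof}[Proof of Remark \ref{rem:H1}]
If $\sum_k|g_k|_{H^1}^2<\infty$, then $Z\in C(H^1)$, so $\nabla u-Du$ is continuous in $L^2$. Also
\[
\sum_k|g_kq^s|_{H^1}^2\le C\big(|q^s|_{L^\infty}^2+|\nabla q^s|_{L^4}^2\big),
\]
which is integrable on $\Omega\times(s,s+1)$. The energy estimate for the stochastic heat equation gives $q^s\in C(H^1)\cap L^2(H^2)$. This yields the $H^2$ regularity of $u=R_{q^s}v$ between singular times. Finally, for any solution, differentiating $\partial_iu=R_q(\partial_iv+a_i\times v)$ and using \eqref{PDE} gives
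\[
R_q^{-1}\tau(u)-\partial_tv=(\partial_ia_i+2\ell_ia_i)\times v\in L^2((s,\sigma^s)\times\T).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}\label{sec:unique}
Following Rupflin \cite{Rupflin}, we regard almost every time slice as an almost harmonic map.

\subsection{An elliptic estimate below the energy of a bubble}
\begin{lemma}\label{lem:elliptic}
Let $\epsilon>0$ and $0<r<1/2$. There is $C$ such that every $v\in H^2(\T;\Sp)$ with $\sup_x\int_{B_r(x)}e(v)\le4\pi-\epsilon$ satisfies
\[
|\nabla v|_{L^4}^4\le C\big(1+|\nabla v|_{L^2}^2\big)\big(1+|\tau(v)|_{L^2}^2\big).
\]
\end{lemma}
\begin{proof}
We claim that there is $\kappa=\kappa(\epsilon,r)>0$ such that, with $\lambda=\kappa/(1+|\tau(v)|_{L^2})$, every disc of radius $2\lambda$ carries energy at most $\epsilon_0$. Otherwise there are counterexamples $v_n$ with centres $x_n$ and $\kappa_n\to0$. Let $\rho_n=r/(1+|\tau(v_n)|_{L^2})$, and consider the maps $v_n(x_n+\rho_n\,\cdot)$ on the unit disc. Their tension has $L^2$ norm at most $r$, their energy is at most $4\pi-\epsilon$, and more than $\epsilon_0$ of it lies in $B_{2\kappa_n/r}$. Any limit of the energy measures then has an atom of mass between $\epsilon_0$ and $4\pi-\epsilon$. This contradicts Theorem \ref{thm:identity}.

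Now cover $\T$ by discs of radius $\lambda$ whose doubles have bounded overlap, and sum the estimates of Lemma \ref{lem:small}.
\end{proof}

\subsection{Conclusion}
Let $u$ satisfy (i)--(iii). We check \eqref{class} pathwise. Fix $t\ge0$, choose a rational $s$ with $s\le t<\sigma^s$, and let $v=R_{q^s}^{-1}u$. By Lemma \ref{lem:transform}, $v$ solves \eqref{PDE}. By (i) and the continuity of $v$ in $L^2$, identity \eqref{Du} holds at every time of $[s,\sigma^s]$, and $v$ is bounded in $H^1$. Weak continuity gives, as $t'\searrow t$,
\[
\En(t')-\En(t)=\tfrac12|Du(t')-Du(t)|_{L^2}^2+o(1)=\tfrac12|\nabla v(t')-\nabla v(t)|_{L^2}^2+o(1).
\]
The fixed map $v(t)$ has uniformly small energy on small discs. Hence (iii) provides $\epsilon,r,\delta>0$ such that
\[
\sup_x\int_{B_r(x)}e(v(t'))\le4\pi-\epsilon\qquad\text{for }t<t'<t+\delta .
\]
For almost every such $t'$, (ii) and \eqref{fbound} give $\tau(v)=\partial_tv-f(v)\in L^{3/2}$. By Theorem \ref{thm:ST}, $v(t')\in W^{2,3/2}\subset W^{1,6}$. The equation then shows that $v(t')\in H^2$. Lemma \ref{lem:elliptic} and \eqref{fbound} yield
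\[
|\nabla v|_{L^4}^4\le C\big(1+|\partial_tv|_{L^2}^2+|b|_{L^4}^4+|b|_{L^4}^2|\nabla v|_{L^4}^2\big).
\]
We absorb the last term by Young's inequality and integrate in time. Thus $\nabla v$, and with it $\nabla u$, belongs to $L^4((t,t+\delta)\times\T)$. So $u$ is the Struwe solution. The converse follows from Theorem \ref{thm:main} and Proposition \ref{pro:global}.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}
\subsection{Homogeneous noise of infinite trace}
Write $u=u_\epsilon$. Here $Fu=-c_\epsilon u$, with $c_\epsilon=\sum_n\lambda_ne^{-\epsilon|n|^2}\to\infty$. Let $(\phi_l)$ be the real trigonometric basis of $L^2(\T)$, with $-\Delta\phi_l=\mu_l\phi_l$. The coefficients $\hat u_l=\int u\phi_l$ satisfy $|\hat u_l|\le1$ and
\[
\mathrm d\hat u_l=\Big(-(\mu_l+c_\epsilon)\hat u_l+\int|\nabla u|^2u\,\phi_l\Big)\mathrm dt+\mathrm dM_l ,
\]
where the quadratic variation of the martingale $M_l$ grows at rate at most $2\sup_n\lambda_n$. Fix $L$, and let $\theta$ be the minimum of $T$ and the time at which $\int_0^t|\nabla u|_{L^2}^2$ reaches $L$. It\^o's formula for $|\hat u_l|^2$ gives
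\[
c_\epsilon\,\E\int_0^\theta|\hat u_l|^2\dd t\le C(1+L+T).
\]
By Parseval's identity, $1\le\sum_{\mu_l\le N}|\hat u_l|^2+N^{-1}|\nabla u|_{L^2}^2$. Hence $\E\theta\le C(N,L,T)/c_\epsilon+L/N$. Letting $\epsilon\to0$ and then $N\to\infty$, we obtain
\[
\PP\Big(\int_0^T|\nabla u_\epsilon|_{L^2}^2\dd t<L\Big)\le\frac{\E\theta}T\longrightarrow0 .
\]
This proves (i).

\subsection{An inhomogeneous noise of finite trace}
For $n\ge2$, let $D_n$ be the disc of centre $(2^{-n},0)$ and radius $\rho_n=e^{-n^3}$. These discs are disjoint. With independent standard Brownian motions $\beta_n$ in $\R^3$, set
\[
W=\sum_{n\ge2}(n\rho_n)^{-1}\mathbf 1_{D_n}\beta_n .
\]
Then $\int|g|^2=3\pi\sum n^{-2}<\infty$. Let $u$ be a solution. Choose $0\le\phi_n\in C_c^\infty(D_n)$ with $\int\phi_n=1$ and $|\Delta\phi_n|_{L^1}\le C\rho_n^{-2}$, and put $m=\int u\phi_n$. On an interval $I=[t_1,t_2]=[k\rho_n^2,(k+1)\rho_n^2]$, the equation gives
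\begin{equation}\label{tested}
m(t_2)-m(t_1)=\int_I\!\int u\,\Delta\phi_n-(n\rho_n)^{-2}\int_Im\dd t+N_I+M_I,
\end{equation}
where
\[
N_I=\int_I\!\int|\nabla u|^2u\,\phi_n,\qquad M_I=(n\rho_n)^{-1}\int_Im\times\mathrm d\beta_n .
\]

We first show that $M_I$ is sometimes of order one. For a unit vector $\xi$, consider the event
\[
A_I^\xi=\Big\{\Big|M_I-\rho_n^{-2}\int_Im\times\xi\dd t\Big|\le\frac2n\Big\}.
\]
Let $\mathbb Q$ be the Girsanov measure under which $\beta_n$ has drift $n\rho_n^{-1}\xi$ on $I$. Under $\mathbb Q$, the vector defining $A_I^\xi$ is a martingale increment with conditional second moment at most $2/n^2$. Hence $\mathbb Q(A_I^\xi\mid\F_{t_1})\ge\frac12$. The density $\mathrm d\mathbb Q/\mathrm d\PP$ has conditional second moment $e^{n^2}$, so the Cauchy--Schwarz inequality gives
\[
\PP(A_I^\xi\mid\F_{t_1})\ge\tfrac14e^{-n^2}.
\]
For large $n$, a fixed interval $J$ contains at least $\frac12|J|e^{2n^3}$ of the intervals $I$. By the Borel--Cantelli lemma, the following holds almost surely: for every $J$ with rational endpoints, every coordinate vector $\xi$ and all large $n$, the event $A_I^\xi$ occurs for some $I\subset J$.

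Suppose that such a path of $u$ is continuous at a point $(t,0)$, with value $y\in\Sp$. Choose a coordinate vector $\xi$ with $|y\times\xi|\ge\frac12$. Given $\delta\in(0,\frac12)$, there is a rational interval $J$ such that $|u-y|\le\delta$ on $J\times D_n$ for all large $n$. Take $I\subset J$ for which $A_I^\xi$ occurs. Then $M_I=y\times\xi+O(\delta+1/n)$. Since $\int\Delta\phi_n=0$, all the terms of \eqref{tested} other than $N_I$ and $M_I$ are $O(\delta+1/n)$. Therefore
\[
N_I=-y\times\xi+O(\delta+1/n).
\]
But $u\cdot y\ge\frac12$ on $I\times D_n$, so $|N_I|\le2N_I\cdot y=O(\delta+1/n)$. For small $\delta$ and large $n$ this contradicts $|y\times\xi|\ge\frac12$. This proves (ii).\qed

\begin{thebibliography}{99}\small
\bibitem{BGJ} Z.~Brze\'zniak, B.~Goldys, T.~Jegaraj, Weak solutions of a stochastic Landau--Lifshitz--Gilbert equation, \emph{Appl. Math. Res. Express} (2013), 1--33.
\bibitem{CDY} K.-C.~Chang, W.-Y.~Ding, R.~Ye, Finite-time blow-up of the heat flow of harmonic maps from surfaces, \emph{J. Differential Geom.} 36 (1992), 507--515.
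\bibitem{DPD} G.~Da Prato, A.~Debussche, Two-dimensional Navier--Stokes equations driven by a space-time white noise, \emph{J. Funct. Anal.} 196 (2002), 180--210.
\bibitem{Davie} A.~M.~Davie, Uniqueness of solutions of stochastic differential equations, \emph{Int. Math. Res. Not.} (2007), rnm124.
\bibitem{dBHP} A.~de Bouard, A.~Hocquet, A.~Prohl, Existence, uniqueness and regularity for the stochastic Ericksen--Leslie equation, arXiv:1902.05921.
\bibitem{DT} W.~Ding, G.~Tian, Energy identity for a class of approximate harmonic maps from surfaces, \emph{Comm. Anal. Geom.} 3 (1995), 543--554.
\bibitem{Freire} A.~Freire, Uniqueness for the harmonic map flow in two dimensions, \emph{Calc. Var. Partial Differential Equations} 3 (1995), 95--105.
\bibitem{GJM} B.~Goldys, C.~Jiao, C.~Melcher, Pathwise solvability and bubbling in 2D stochastic Landau--Lifshitz--Gilbert equations, arXiv:2504.04107.
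\bibitem{HP} M.~Hairer, \'E.~Pardoux, A Wong--Zakai theorem for stochastic PDEs, \emph{J. Math. Soc. Japan} 67 (2015), 1551--1604.
\bibitem{Hocquet} A.~Hocquet, Struwe-like solutions for the stochastic harmonic map flow, \emph{J. Evol. Equ.} 18 (2018); arXiv:1611.01565.
\bibitem{Hocquet2} A.~Hocquet, Finite-time singularity of the stochastic harmonic map flow, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019); arXiv:1606.02939.
\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.
\bibitem{Kato} T.~Kato, Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.
\bibitem{Kechris} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
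\bibitem{LMR} R.~Lasarzik, S.~Metzger, M.~E.~V.~Reiter, Numerical approximation of probabilistically strong solutions to the stochastic harmonic map heat flow, arXiv:2610.32588.
\bibitem{Le} K.~L\^e, A stochastic sewing lemma and applications, \emph{Electron. J. Probab.} 25 (2020).
\bibitem{LW} F.~Lin, C.~Wang, Energy identity of harmonic map flows from surfaces at finite singular time, \emph{Calc. Var. Partial Differential Equations} 6 (1998), 369--380.
\bibitem{Qing} J.~Qing, On singularities of the heat flow for harmonic maps from surfaces into spheres, \emph{Comm. Anal. Geom.} 3 (1995), 297--315.
\bibitem{Rupflin} M.~Rupflin, An improved uniqueness result for the harmonic map flow in two dimensions, \emph{Calc. Var. Partial Differential Equations} 33 (2008), 329--341.
\bibitem{ST} B.~Sharp, P.~Topping, Decay estimates for Rivi\`ere's equation, with applications to regularity and compactness, \emph{Trans. Amer. Math. Soc.} 365 (2013); arXiv:1102.0713.
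\bibitem{Struwe} M.~Struwe, On the evolution of harmonic mappings of Riemannian surfaces, \emph{Comment. Math. Helv.} 60 (1985), 558--581.
\bibitem{Topping} P.~Topping, Reverse bubbling and nonuniqueness in the harmonic map flow, \emph{Int. Math. Res. Not.} (2002), 505--520.
\end{thebibliography}

\end{document}
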